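\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\ld{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}

\title[Sharp speeds for forced waves]
{Forced waves for a predator-prey system with nonlocal dispersal: sharp speeds and failure of linear determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study forced waves for two weakly competing predators and one prey with nonlocal dispersal in a shifting habitat. The predation rate is arbitrary, the kernels need not be symmetric or compactly supported, and the environment may approach its limit arbitrarily slowly. We prove that waves leading to the co-existence state exist for every positive speed, and that waves leading to the predator-free state exist exactly when the speed is at least the larger of the linear speeds of the two predators. For the states with one predator, we show that the linear speed is the exact threshold provided the two resident species do not disperse too fast. We also show that this fails in general, and we give a speed above which such waves always exist.
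\end{abstract}

\maketitle

\section{Introduction}

Long-range movement of individuals is commonly modeled by convolution operators, and a habitat displaced by climate change by a growth rate depending on $x-st$. Guo, Hamel and Wu \cite{GHW} combined these two features in the following system for two predators $u,v$ and a prey $w$:
\be\label{pp}
\begin{cases}
u_t=d_1\cN_1[u]+r_1u\,[-1-u-kv+aw],\\
v_t=d_2\cN_2[v]+r_2v\,[-1-hu-v+aw],\\
w_t=d_3\cN_3[w]+r_3w\,[\alpha(x-st)-bu-bv-w],
\end{cases}\qquad x,t\in\R,
\ee
where $\cN_i[\varphi]:=J_i*\varphi-\varphi$. The constants $d_i,r_i$ and the shifting speed $s$ are positive. The conversion rate $a$, the predation rate $b$ and the competition rates $h,k$ satisfy
\be\label{par}
a>1,\qquad b>0,\qquad 0<h,k<1.
\ee
For $i=1,2,3$ we assume that
\begin{enumerate}
\item[(J1)] $J_i$ is nonnegative and measurable, with $\int_\R J_i=1$;
\item[(J2)] $\int_\R J_i(y)y\,dy=0$;
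\item[(J3)] $I_i(\ld):=\int_\R J_i(y)e^{\ld y}dy$ is finite in an interval $(\tilde\ld_i,\hat\ld_i)$ with $-\infty\le\tilde\ld_i<0<\hat\ld_i\le+\infty$, and tends to $+\infty$ at both ends of this interval.
\end{enumerate}
Thus $I_i\ge1$, and $I_i=+\infty$ outside $(\tilde\ld_i,\hat\ld_i)$. The only assumption on the environment is
\begin{enumerate}
\item[($\alpha$)] $\alpha$ is continuous, $-\infty<\alpha(-\infty)<0$, and $\alpha\le\alpha(+\infty)=1$ in $\R$.
\end{enumerate}

A forced wave is a solution $(u,v,w)(x,t)=\phi(z)$, $z=x-st$. Its profile $\phi=(\phi_1,\phi_2,\phi_3)$ satisfies
\be\label{TW}
s\phi_i'+d_i\cN_i[\phi_i]+r_i\phi_if_i(z,\phi)=0,\qquad i=1,2,3,
\ee
where
$$f_1:=-1-\phi_1-k\phi_2+a\phi_3,\quad f_2:=-1-h\phi_1-\phi_2+a\phi_3,\quad f_3:=\alpha(z)-b\phi_1-b\phi_2-\phi_3.$$
Solutions of \eqref{TW} are understood to be nonnegative, bounded and of class $C^1(\R)$. The nonzero constant states at $+\infty$ are
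$$E_1=(0,0,1),\quad E_2=(u_p,0,w_p),\quad E_3=(0,u_p,w_p),\quad E_4=(u^*,v^*,w^*),$$
with $w_p=1-bu_p$, $w^*=1-bu^*-bv^*$ and
$$u_p=\frac{a-1}{1+ab},\qquad (u^*,v^*)=\frac{a-1}{1-hk+ab(2-h-k)}\,(1-k,\,1-h).$$
We call \emph{$E$-wave} a solution with three positive components such that $\phi(-\infty)=0$ and $\phi(+\infty)=E$. The states $E_2$ and $E_3$ play symmetric roles, so we do not discuss $E_3$.

For $\ld\in\R$ and $\beta>0$, set
$$\Delta_i(\ld):=d_i[I_i(\ld)-1]-s\ld,\qquad \sigma_i(\beta):=\min_{\ld>0}\frac{d_i[I_i(\ld)-1]+r_i\beta}{\ld}.$$
The minimum is attained at a unique point of $(0,\hat\ld_i)$, and $\sigma_i$ is increasing and concave, hence continuous. The linear invasion speeds at $E_1$ and $E_2$ are
$$s_i^*:=\sigma_i(a-1)\quad(i=1,2),\qquad s_2^{**}:=\sigma_2(\beta_2),\quad\hbox{where }\beta_2:=\frac{(a-1)(1-h)}{1+ab}.$$
Note that $s_2^{**}<s_2^*$. We write $\ld_2^{**}$ for the minimizer in the definition of $s_2^{**}$.

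Forced waves of scalar equations were studied in \cite{BDNZ,BF,LWZ}, among other works; see \cite{TWW} for the critical speed in a slowly converging environment. For predator-prey systems we refer to \cite{CGG,CG,GG}, and to \cite{TLRX} for recent results on spreading speeds. To our knowledge, the best results on \eqref{TW} are those of \cite{GHW}. They assume that $2b(a-1)<1$ and that $1-\alpha(z)=O(e^{-\nu z})$ at $+\infty$ for some $\nu>0$, and they read as follows. An $E_4$-wave exists for all $s>0$ if $2ab<\min\{1-h,1-k\}$. An $E_1$-wave exists for $s>\max\{s_1^*,s_2^*\}$, and also at this speed if the kernels of the predators attaining the maximum have compact support. An $E_2$-wave exists for $s>s_2^{**}$ if
\be\label{old}
\max\{d_1,d_3\}\le d_2,\quad J_1=J_2=J_3,\quad r_1[1+k(a-1)]\le r_2\beta_2,\quad \Delta_2(\nu)+r_2\beta_2\le0,
\ee
and for $s=s_2^{**}$ if moreover $d_1=d_2=d_3$ and the kernel has compact support. Non-existence below the linear speeds is proved there for kernels having all exponential moments.

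We now state our results, in which \eqref{par}, (J1)-(J3) and ($\alpha$) are always assumed. The first two settle the existence problem for $E_4$ and $E_1$ with no further hypothesis.

\begin{theorem}\label{th:e4}
An $E_4$-wave exists for every $s>0$.
\end{theorem}

\begin{theorem}\label{th:e1}
An $E_1$-wave exists if and only if $s\ge\max\{s_1^*,s_2^*\}$. In that case there are infinitely many $E_1$-waves.
\end{theorem}

For the mixed state $E_2$ we have

\begin{theorem}\label{th:e2}
There is no $E_2$-wave if $s<s_2^{**}$. There are infinitely many $E_2$-waves in each of the following cases:
\begin{enumerate}
\item[(i)] $s\ge s_2^*$;
\item[(ii)] there is $\ld>0$ such that $\Delta_2(\ld)+r_2\beta_2\le0$, $\Delta_1(\ld)<0$ and $\Delta_3(\ld)<0$.
\end{enumerate}
In particular, if
\be\label{disp}
d_i[I_i(\ld_2^{**})-1]<s_2^{**}\ld_2^{**}\quad\hbox{for }i=1,3,
\ee
then an $E_2$-wave exists if and only if $s\ge s_2^{**}$.
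\end{theorem}

The first two conditions in \eqref{old} already imply \eqref{disp}. Condition \eqref{disp} does not involve $r_1$, $r_3$, $k$ or $\alpha$. For classical diffusion it would read $d_1,d_3<2d_2$, which is close to the condition of Lewis, Li and Weinberger \cite{LLW} for two competitors.

In view of Theorem~\ref{th:e1}, one may expect $s_2^{**}$ to be the threshold even without \eqref{disp}. This is false, already under the standing assumptions of \cite{GHW}.

\begin{theorem}\label{th:no}
Suppose that $2b(a-1)<1$, and fix all the data except $s$, $d_1$ and $J_1$.
\begin{enumerate}
\item[(i)] For every $J_1$ there is $\bar s>s_2^{**}$ such that, for each $s<\bar s$, no $E_2$-wave exists when $d_1$ is large enough.
\item[(ii)] For each $s<\sigma_2((1+ab)v^*)$, there are $d_1>0$ and a smooth compactly supported kernel $J_1$ for which no $E_2$-wave exists.
\end{enumerate}
\end{theorem}

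Part (i) applies in particular when the three kernels are equal and even. Since $(1+ab)v^*\to a-1$ as $k\uparrow1$, part (ii) shows that $s_2^*$ in Theorem~\ref{th:e2}(i) cannot be replaced by a smaller speed independent of $k$, $d_1$ and $J_1$. The failure of linear determinacy is known for homogeneous competition systems \cite{HH}. When \eqref{disp} fails, we do not determine exactly which speeds in $[s_2^{**},s_2^*)$ admit an $E_2$-wave.

The restrictions in \cite{GHW} come from the use of explicit upper and lower solutions. We rely instead on the Volterra entropy \cite{Goh}, which was applied to the homogeneous system with classical diffusion in \cite{DGGS}. The relative entropy inequality \eqref{ent} below is due to Guo and Shimojo \cite{GS}, who used it to prove the stability of waves when all species have the same dispersal. We integrate it against weights that suit the three dispersal operators simultaneously. This gives a priori bounds for problems on half-lines, in which the boundary values of the invading predators are selected by a feedback rule.

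\vskip 3mm
\noindent{\bf Organization of the paper.} Section~2 introduces the problems on half-lines and some linear estimates. Theorems~\ref{th:e4}-\ref{th:e2} are proved in Sections~3-5, except for the weight needed at the speed $s_2^{**}$, which is constructed in Section~6. Section~7 contains the proof of Theorem~\ref{th:no}.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants that may change from line to line. We set
$$\cD_i[\varphi]:=s\varphi'+d_i\cN_i[\varphi],\qquad \cD_i^*[\psi](z):=-s\psi'(z)+d_i\int_\R J_i(y)[\psi(z+y)-\psi(z)]\,dy.$$
These operators are formally adjoint, and they multiply $e^{-\ld z}$ and $e^{\ld z}$, respectively, by $\Delta_i(\ld)$. Let $(p_1,p_2,p_3):=(b/r_1,b/r_2,a/r_3)$. Since $h+k<2$, there is $\kappa>0$ such that, for $\xi,\xi'\in\R^3$ and $X=\xi-\xi'$,
\be\label{diss}
-\sum_{i=1}^3p_ir_iX_i[f_i(z,\xi)-f_i(z,\xi')]=b[X_1^2+(h+k)X_1X_2+X_2^2]+aX_3^2\ge\kappa|X|^2.
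\ee
Let $K_1=K_2:=a-1$, $K_3:=1$ and $\cB:=\prod_i[0,K_i]$. Then $f_i(z,\xi)\le K_i-\xi_i$ for $\xi\in\cB$, and $E_1,\dots,E_4\in\cB$.

\begin{lemma}\label{la:box}
Every solution of \eqref{TW} takes its values in $\cB$ and satisfies $\phi(-\infty)=0$.
\end{lemma}

\begin{proof}
Let $l$ be either $\sup\phi_i$ or $\limsup_{z\to-\infty}\phi_i(z)$. Choose $z_n$, tending to $-\infty$ in the second case, with $\phi_i(z_n)\to l$ and $\phi_i'(z_n)\to0$. Then $\limsup\cN_i[\phi_i](z_n)\le0$, so $l>0$ implies $\liminf f_i(z_n,\phi(z_n))\ge0$. Apply this first to $i=3$ and then to $i=1,2$.
\end{proof}

\begin{definition}
For $L\in(-\infty,+\infty]$, an $L$-solution is a continuous map $\phi:\R\to\cB$ which is of class $C^1$ and satisfies \eqref{TW} in $(-\infty,L)$.
\end{definition}

Fix $M$ such that $M\ge d_i+r_iK_i$ and $M\ge d_i-r_if_i$ in $\R\times\cB$ for all $i$. There is $\Lambda>0$ such that all $L$-solutions satisfy
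\be\label{basic}
s\phi_i'+d_iJ_i*\phi_i\le M\phi_i\quad\hbox{and}\quad|\phi_i'|\le\Lambda\quad\hbox{in }(-\infty,L).
\ee
Hence any sequence of $L$-solutions with $L\to+\infty$ has a subsequence converging locally uniformly to a solution of \eqref{TW}. We also have a Harnack inequality.

\begin{lemma}\label{la:har}
Let $\phi$ be an $L$-solution. Then $e^{-Mz/s}\phi_i(z)$ is nonincreasing in $(-\infty,L)$. Suppose that either $L=+\infty$ and $\phi_i\not\equiv0$, or $L<+\infty$ and $\phi_i\ge c_0>0$ in $[L,+\infty)$. Then $\phi_i>0$ and
\be\label{har}
|\ln\phi_i(x)-\ln\phi_i(z)|\le C(1+|x-z|)\quad\hbox{for all }x,z\in\R,
\ee
where $C$ may depend on $c_0$, but not otherwise on $\phi$ or $L$.
\end{lemma}

\begin{proof}
By (J1)-(J2), there is $\tau>0$ with $\int_{2\tau}^{+\infty}J_i>0$. By \eqref{basic}, $g(z):=e^{-Mz/s}\phi_i(z)$ satisfies
$$sg'(t)\le-d_i\int_{2\tau}^{+\infty}J_i(y)e^{-My/s}g(t-y)\,dy\le0,\qquad t<L.$$
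Integrating over $[z,z+\tau]$ and using the monotonicity of $g$, we get $g(z)\ge c\,g(z-\tau)$ for $z\le L-\tau$. By iteration and monotonicity, $\phi_i(x)\le Ce^{C|x-z|}\phi_i(z)$ for $x\le L$ and $z\le L-\tau$. This settles the case $L=+\infty$. In the other case $c_0e^{-M\tau/s}\le\phi_i\le K_i$ in $[L-\tau,+\infty)$, so the inequality extends to all $x,z$.
\end{proof}

The next lemma provides $L$-solutions, with a feedback rule for some boundary values.

\begin{lemma}\label{la:fix}
Let $R<L<+\infty$, $\delta\in(0,a-1]$, $T_0\subset\{1,2\}$, and let $\zeta:\R\to\cB$ be continuous. There is an $L$-solution such that, in $[L,+\infty)$,
\be\label{data}
\phi_i=\zeta_i\quad(i\notin T_0),\qquad\phi_j=\Big(\delta-\max_{[R,L]}\phi_j\Big)_+\quad(j\in T_0).
\ee
One can also require that $\phi_i\equiv0$ for each $i\notin T_0$ with $\zeta_i\equiv0$.
\end{lemma}

\begin{proof}
Consider the convex set of continuous maps $\phi:\R\to\cB$ obeying the last requirement, with the topology of locally uniform convergence. Put
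$$F_i[\phi]:=d_iJ_i*\phi_i+\phi_i\,[M-d_i+r_if_i(\cdot,\phi)].$$
The function $x\mapsto x[M-d_i+r_i(K_i-x)]$ is nondecreasing in $[0,K_i]$, hence $0\le F_i[\phi]\le MK_i$. Define $\mathcal P_i[\phi]$ in $[L,+\infty)$ by the right-hand sides of \eqref{data}, and set
$$\mathcal P_i[\phi](z):=e^{-M(L-z)/s}\,\mathcal P_i[\phi](L)+\frac1s\int_z^Le^{-M(y-z)/s}F_i[\phi](y)\,dy\quad\hbox{for }z<L.$$
Then $\mathcal P$ maps our set continuously into an equicontinuous subset of itself. The Schauder-Tychonoff theorem gives a fixed point, which has the desired properties.
\end{proof}

Finally, we need two facts about a linear inequality.

\begin{lemma}\label{la:lin}
Let $i\in\{1,2,3\}$ and $\beta>0$. For every large $N$, the function $\chi(z):=(1-z^2/N^2)_+^2$ has the following properties. Let $\varphi\ge0$ be bounded and continuous in $\R$, of class $C^1$ in $(A,B)$, and such that $\cD_i[\varphi]+r_i\beta\varphi\le0$ in $(A,B)$.
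\begin{enumerate}
\item[(a)] There is $c>0$ such that $(\chi*\varphi)'\le-c\,\chi*\varphi$ in $(A+N,B-N)$.
\item[(b)] If $s<\sigma_i(\beta)$ and $\varphi>0$, then $B-A\le2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(y):=d_iJ_i(y)e^{\ld y}\mathbf 1_{\{|y|\le n\}}$ and $\Delta^n(\ld):=\int\mu-d_i-s\ld$. Suppose that $n$ and $\ld$ are such that $2\eta:=\Delta^n(\ld)+r_i\beta>0$. For $N$ large,
\be\label{chi}
\int\mu(y)[\chi(z+y)-\chi(z)-y\chi'(z)]\,dy\ge-\eta\chi(z)\quad\hbox{for all }z\in\R.
\ee
Indeed, if $|z|\ge0.6N+n$, then $\chi$ is convex in $[z-n,z+n]$. Otherwise $\chi(z)\ge1/8$, provided $N\ge5n$, and we use $\chi''\ge-4/N^2$.

The inequality for $\varphi$ persists if $J_i*\varphi$ is replaced by $(J_i\mathbf 1_{[-n,n]})*\varphi$. Multiply it by $e^{\ld(z-t)}\chi(z-t)$, with $A+N<t<B-N$, and integrate. By \eqref{chi},
\be\label{test}
\int\varphi(z)e^{\ld(z-t)}\big[\eta\chi(z-t)+(\Delta^n)'(\ld)\,\chi'(z-t)\big]dz\le0.
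\ee
For $n$ large, $\Delta^n(0)+r_i\beta>0$ and $(\Delta^n)'(0)<0$. Then \eqref{test} with $\ld=0$ gives (a).

If $s<\sigma_i(\beta)$, then $\Delta_i+r_i\beta>0$ in $\R$. For large $n$, the sets $\{\Delta^n+r_i\beta\le0\}$ are compact and decrease with $n$. Their intersection is empty, so one of them is empty. For this $n$, take for $\ld$ the minimizer of $\Delta^n$. Then \eqref{test} is impossible when $\varphi>0$, and (b) follows.
\end{proof}

\section{Proof of Theorem~\ref{th:e4}}

Let $H(x,y):=x-y-y\ln(x/y)\ge0$ for $x,y>0$, and $H(x,0):=x$. Let $\varphi$ and $\zeta$ be positive functions satisfying $\cD_i[\varphi]=-r_i\varphi f$ and $\cD_i[\zeta]=-r_i\zeta\bar f$ at some point. Since $H$ is convex, we have $\cD_i[H(\varphi,\zeta)]\ge(1-\zeta/\varphi)\cD_i[\varphi]-\ln(\varphi/\zeta)\cD_i[\zeta]$ at this point, that is,
\be\label{ent}
\cD_i[H(\varphi,\zeta)]+r_i\bar fH(\varphi,\zeta)\ge-r_i(\varphi-\zeta)(f-\bar f).
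\ee
This also holds if $\varphi\ge0$ and $\zeta\equiv0$, for any $\bar f$.

We next define averages which turn each $\cD_i$ into a derivative. For $\gamma>0$, let
$$\rho(x):=\frac\gamma2e^{-\gamma|x|},\qquad P(x):=\int_{-\infty}^x\rho,\qquad\rho_i:=-\cD_i^*[P].$$
By (J2) and Taylor's formula, $|\rho_i-s\rho|\le\frac12\gamma d_i\,\rho\int J_i(y)y^2e^{\gamma|y|}dy$. We take $\gamma$ so small that
\be\label{rho}
\tfrac s2\rho\le\rho_i\le2s\rho\quad\hbox{and}\quad|\rho_i'|\le C\rho,\qquad i=1,2,3.
\ee
If $X$ is locally Lipschitz and grows at most linearly, an integration by parts gives
\be\label{avg}
\cA_i[X]'=\rho*\cD_i[X],\quad\hbox{where }\ \cA_i[X](z):=\int_\R\rho_i(x-z)X(x)\,dx.
\ee

Now let $E=(e_1,e_2,e_3)$ be one of $E_1,\dots,E_4$, and put $S:=\{i:e_i>0\}$ and $T:=\{1,2\}\setminus S$. For an $L$-solution $\phi$ whose components $\phi_i$, $i\in S$, satisfy \eqref{har}, set
\be\label{defPhi}
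Q:=\sum_{i\in S}(\phi_i-e_i)^2,\qquad\theta:=1-\alpha+\sum_{j\in T}\phi_j,\qquad\Phi:=\sum_{i\in S}p_i\cA_i[H(\phi_i,e_i)].
\ee
We apply \eqref{ent} with $\zeta=e_i$ and $\bar f=0$. Replacing $\alpha$ by $1$ and $\phi_j$ $(j\in T)$ by $0$ changes $f_i$ by $O(\theta)$. Therefore \eqref{diss} yields
\be\label{lyap}
\sum_{i\in S}p_i\cD_i[H(\phi_i,e_i)]\ge\kappa Q-C\theta\sqrt Q\ge\frac\kappa2Q-C\theta^2\quad\hbox{in }(-\infty,L).
\ee

\begin{lemma}\label{la:stab}
For each $\eta>0$ there are $\delta,\ell>0$ with the following property. Let $\phi$ be an $L$-solution with $\Lambda$-Lipschitz components in $\R$, such that $\theta\le\delta$ in some interval $[R,+\infty)$. Suppose that either $L<+\infty$ and $Q\le\delta^2$ in $[L,+\infty)$, or $L=+\infty$ and $\liminf_{z\to+\infty}\phi_i(z)>0$ for all $i\in S$. Then $Q\le\eta^2$ in $[R+\ell,+\infty)$.
\end{lemma}

\begin{proof}
We take $\delta\le\min\{1,\min_Se_i/2\}$, so that \eqref{har} holds for $i\in S$ with a uniform constant. Write $H_i:=H(\phi_i,e_i)$. In $(L,+\infty)$ we have $\cD_i[H_i]\ge sH_i'-d_iH_i\ge-C\delta$ a.e. Together with \eqref{avg} and \eqref{lyap}, this gives
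\be\label{Phi'}
\Phi'\ge\frac\kappa2\,\rho*Q-C(\delta+e^{-\gamma\ell})\quad\hbox{in }[R+\ell,+\infty).
\ee
There are $\ep_1,\ep_2>0$, depending only on $\eta$ and the data, such that for every $z$
$$\rho*Q(z)\le\ep_2\quad\Longrightarrow\quad\Phi(z)\le\ep_1\quad\Longrightarrow\quad Q(z)\le\eta^2.$$
The second implication follows from \eqref{rho}, the bound $H_i\ge c(\phi_i-e_i)^2$ and the Lipschitz continuity of $Q$. For the first one, given $N$, the smallness of $\rho*Q(z)$ makes $Q$, and hence $H_i$, uniformly small in $[z-N,z+N]$. Then $H_i(x)\le C(1+|x-z|)$ in $\R$ by \eqref{har}, so the rest of the integral defining $\Phi(z)$ is small when $N$ is large.

Choose $\delta$ and $\ell$ so that the error term in \eqref{Phi'} is at most $\kappa\ep_2/4$. Then $\Phi'\ge\kappa\ep_2/4$ at every point of $[R+\ell,+\infty)$ where $\Phi>\ep_1$. If there were such a point, $\Phi$ would tend to $+\infty$. But the functions $\phi_i$, $i\in S$, are bounded away from $0$ near $+\infty$, so $\Phi$ is bounded there. Hence $\Phi\le\ep_1$ in $[R+\ell,+\infty)$.
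\end{proof}

\begin{proposition}\label{pr:res}
For every $s>0$, \eqref{TW} has a solution $\zeta$ such that $\zeta(+\infty)=E$, $\zeta_i>0$ for $i\in S$, and $\zeta_j\equiv0$ for $j\in T$.
\end{proposition}

\begin{proof}
Lemma~\ref{la:fix} with $T_0=\emptyset$ gives $L$-solutions equal to $E$ in $[L,+\infty)$, with $\phi_j\equiv0$ for $j\in T$. For them $\theta=1-\alpha$. By Lemma~\ref{la:stab}, for each $\eta>0$ we have $Q\le\eta^2$ in a right half-line independent of $L$. Hence any limit $\zeta$ as $L\to+\infty$ satisfies $\zeta(+\infty)=E$. The positivity follows from Lemma~\ref{la:har}.
\end{proof}

Theorem~\ref{th:e4} follows from Proposition~\ref{pr:res} with $E=E_4$ and Lemma~\ref{la:box}.

\section{Proof of Theorem~\ref{th:e1}}

In this section $E\in\{E_1,E_2\}$, and $\zeta$ is given by Proposition~\ref{pr:res}. The functions $f_1,f_2$ do not depend on $z$, and $f_1(E_1)=f_2(E_1)=a-1$, $f_2(E_2)=\beta_2$.

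\begin{lemma}\label{la:nec}
If an $E$-wave exists, then $s\ge\sigma_j(f_j(E))$ for all $j\in T$.
\end{lemma}

\begin{proof}
If $0<\beta<f_j(E)$, then $\cD_j[\phi_j]+r_j\beta\phi_j\le0$ near $+\infty$. Thus $s\ge\sigma_j(\beta)$ by Lemma~\ref{la:lin}(b). Let $\beta\uparrow f_j(E)$.
\end{proof}

Existence will be derived from the following confinement property. It says that an invader which is not supplied from the right stays small far ahead, uniformly in $L$.
\begin{enumerate}
\item[(C)] For each $\delta>0$ there is $R_\delta$ such that, if $R_\delta<L<+\infty$, $j\in T$, and $\phi$ is an $L$-solution with $\phi_j=0$ and $\phi_i=\zeta_i$ $(i\in S)$ in $[L,+\infty)$, then $\phi_j<\delta$ in $[R_\delta,+\infty)$.
\end{enumerate}

\begin{proposition}\label{pr:crit}
If {\rm(C)} holds, then there are infinitely many $E$-waves.
\end{proposition}

\begin{proof}
Let $\beta:=\min_Tf_j(E)/2$. Fix $\eta\in(0,\min_Se_i)$ such that $f_j(\xi)\ge\beta$ for $j\in T$ whenever $\max_i|\xi_i-e_i|\le\eta$. Let $\delta_0,\ell$ be the constants of Lemma~\ref{la:stab} for this $\eta$, and put $\delta:=\min\{\delta_0/3,\eta,a-1\}$. Take any $R\ge R_\delta$ such that $1-\alpha\le\delta$ and $|\zeta-E|\le\delta$ in $[R,+\infty)$. For $L>R$, let $\phi$ be given by Lemma~\ref{la:fix} with $T_0=T$.

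For $j\in T$, let $m_j:=\max_{[R,L]}\phi_j$. If $m_j\ge\delta$, then $\phi_j=0$ in $[L,+\infty)$ by \eqref{data}, and (C) is violated. Hence $m_j<\delta$ and $\delta-m_j=\phi_j(L)\le m_j$. This shows that
$$m_j\ge\delta/2\quad\hbox{and}\quad\phi_j<\delta\ \hbox{ in }[R,+\infty).$$
Lemma~\ref{la:stab} now gives $Q\le\eta^2$ in $[R+\ell,+\infty)$. Therefore
\be\label{sup}
\cD_j[\phi_j]+r_j\beta\phi_j\le0\quad\hbox{in }(R+\ell,L).
\ee
With $N$ and $\chi$ as in Lemma~\ref{la:lin}, we claim that
\be\label{low}
\max_{[R,R+\ell+2N]}\phi_j\ge\delta':=\frac\delta2e^{-2NM/s}.
\ee
Let $z_j\in[R,L]$ be such that $\phi_j(z_j)=m_j$. We may assume that $z_j>R+\ell+2N$. By Lemma~\ref{la:har}, $\phi_j\ge\delta'$ in $[z_j-2N,z_j]$. By Lemma~\ref{la:lin}(a),
$$\chi*\phi_j(R+\ell+N)\ge\chi*\phi_j(z_j-N)\ge\delta'\int\chi,$$
which proves \eqref{low}.

Let $L\to+\infty$ along a subsequence. The limit $\phi$ solves \eqref{TW}. It satisfies $Q\le\eta^2$ in $[R+\ell,+\infty)$, \eqref{low}, and \eqref{sup} with $L=+\infty$. All its components are positive by Lemma~\ref{la:har}. For $j\in T$, Lemma~\ref{la:lin}(a) and the Lipschitz continuity of $\phi_j$ give $\phi_j(+\infty)=0$. Thus $\theta(+\infty)=0$, and Lemma~\ref{la:stab} yields $\phi(+\infty)=E$. By Lemma~\ref{la:box}, $\phi$ is an $E$-wave.

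Finally, $R$ can be arbitrarily large while $\delta'$ does not depend on $R$. Finitely many $E$-waves cannot satisfy \eqref{low} for all these $R$.
\end{proof}

\begin{lemma}\label{la:easy}
If $s\ge s_j^*$ for all $j\in T$, then {\rm(C)} holds.
\end{lemma}

\begin{proof}
We show that $\phi_j\equiv0$ if $\phi_j=0$ in $[L,+\infty)$. Choose $\ld>0$ with $\Delta_j(\ld)+r_j(a-1)\le0$. If $\phi_j\not\equiv0$, then $e^{\ld z}\phi_j(z)$ has a positive maximum at some $z_0<L$. At this point
$$0=\cD_j[\phi_j]+r_j\phi_jf_j\le\phi_j\,[\Delta_j(\ld)+r_j(a-1-\phi_j)]<0,$$
a contradiction.
\end{proof}

Theorem~\ref{th:e1} follows from Lemmas~\ref{la:nec} and~\ref{la:easy} and Proposition~\ref{pr:crit}.

\section{Proof of Theorem~\ref{th:e2}}

Let $E=E_2$, so that $S=\{1,3\}$ and $T=\{2\}$. The non-existence statement and case (i) were proved in Section~4. If \eqref{disp} holds and $s\ge s_2^{**}$, then (ii) holds with $\ld=\ld_2^{**}$. It remains to derive (C) from (ii).

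Let $\zeta=(\zeta_1,0,\zeta_3)$ be as in Proposition~\ref{pr:res}, and put $\bar f_i(z):=f_i(z,\zeta(z))$. Then $\bar f_1(+\infty)=\bar f_3(+\infty)=0$ and $\bar f_2(+\infty)=\beta_2$. We use the following weight.

\begin{lemma}\label{la:wt}
Assume {\rm(ii)}. There are $0<\gamma<\ld$ with $\Delta_1(\ld)<0$, $\Delta_3(\ld)<0$ and $I_i(\ld+\gamma)<+\infty$ for all $i$, and a continuous function $\omega$ with $|\omega|\le\gamma$ and $\omega(+\infty)=0$, such that
$$\psi(z):=\exp\Big(\ld z+\int_0^z\omega\Big)$$
satisfies $\cD_2^*[\psi]+r_2\bar f_2\psi\le0$ for all large $z$.
\end{lemma}

If $s>s_2^{**}$, the convex function $\Delta_2+r_2\beta_2$ takes negative values. By (J3), we can then move $\ld$ slightly so that the three inequalities in (ii) are strict, and $\omega\equiv0$ works. The case $s=s_2^{**}$ is treated in Section~6.

\begin{proof}[Proof of {\rm(C)}]
Set $B_i:=-\cD_i^*[\psi]-r_i\bar f_i\psi$. The ratio $\cD_i^*[\psi]/\psi$ is bounded and tends to $\Delta_i(\ld)$ at $+\infty$, by dominated convergence. Hence $B_i\ge-C\psi$ in $\R$, and there is $R_0$ such that
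$$B_2\ge0,\qquad B_i\ge c\psi\ \hbox{ and }\ \zeta_i\ge e_i/2\quad(i=1,3)\qquad\hbox{in }[R_0,+\infty).$$
Let $R_0<L<+\infty$, and let $\phi$ be an $L$-solution with $\phi=\zeta$ in $[L,+\infty)$. The constants below do not depend on $\phi$ or $L$. The functions $H_i:=H(\phi_i,\zeta_i)$ vanish in $[L,+\infty)$ and grow at most linearly at $-\infty$, by \eqref{har}. We have
$$\sum_{i=1}^3p_i\big(\cD_i[H_i]+r_i\bar f_iH_i\big)\ge\kappa|\phi-\zeta|^2\quad\hbox{in }\R\setminus\{L\}.$$
In $(-\infty,L)$ this follows from \eqref{ent} and \eqref{diss}, and in $(L,+\infty)$ from $\cD_i[H_i]=d_iJ_i*H_i\ge0$. Multiplying by $\psi$ and integrating, we obtain
\be\label{key}
\kappa\int_\R\psi\phi_2^2\le-\sum_{i=1}^3p_i\int_\R B_iH_i.
\ee
Since $H_2=\phi_2\le a-1$, we have $\int B_2H_2\ge-C$. For $i=1,3$, take $R_1\ge R_0$ and put $t:=|\ln\phi_i(R_1)|$. By \eqref{har}, with constants independent of $R_1$,
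$$H_i(x)\le C(1+t+|x-R_1|)\ \hbox{ in }\R,\qquad H_i\ge ct-C\ \hbox{ in }[R_1,R_1+1].$$
As $\psi$ is increasing and decays exponentially at $-\infty$, it follows that
$$\int_\R B_iH_i\ge\Big(c\,\psi(R_1)-C\int_{-\infty}^{R_0}\psi\Big)t-C_{R_1}.$$
Fix $R_1$ so large that the coefficient of $t$ is nonnegative. Then \eqref{key} gives $\int\psi\phi_2^2\le C$. If $\phi_2(z)\ge\delta$, then $\phi_2\ge\delta/2$ in $[z,z+\delta/(2\Lambda)]$, and so $\delta^3\psi(z)\le C$. Since $\psi(+\infty)=+\infty$, this proves (C).
\end{proof}

Proposition~\ref{pr:crit} now completes the proof of Theorem~\ref{th:e2}.

\section{The critical speed}

Here we prove Lemma~\ref{la:wt} for $s=s_2^{**}$. Then $\ld=\ld_2^{**}$ and $\Delta_2(\ld)+r_2\beta_2=\Delta_2'(\ld)=0$. Thus $\mu(y):=d_2J_2(y)e^{\ld y}$ satisfies $\int\mu(y)y\,dy=s$, and $\mu$ has exponential moments on both sides. Set
$$q:=r_2(\bar f_2-\beta_2),\qquad\Omega(z,y):=\int_z^{z+y}\omega,\qquad\cT\omega(z):=\int\mu(y)\Omega(z,y)\,dy-s\omega(z).$$
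The required inequality reads
\be\label{ric}
\cT\omega(z)+\int\mu(y)\big(e^{\Omega(z,y)}-1-\Omega(z,y)\big)dy+q(z)\le0\quad\hbox{for large }z.
\ee
This is a nonlocal Riccati inequality. The function $q$ may change sign and decay slowly. We will show that it is bounded above by a derivative minus a large quadratic term.

\medskip
\noindent{\it Step 1: solving $\cT\omega=-F'$.} By Fubini's theorem and Taylor's formula, there are bounded exponentially decaying kernels $\Gamma_1,\Gamma_2$ such that $\cT\omega=\Gamma_1*\omega-s\omega$, and $\cT\omega=\Gamma_2*\omega'$ for smooth $\omega$. Their Fourier transforms satisfy $\widehat\Gamma_1(\xi)-s=\mathrm i\xi\widehat\Gamma_2(\xi)$ and
$$\operatorname{Re}\widehat\Gamma_2(\xi)=\int\mu(y)\frac{1-\cos\xi y}{\xi^2}\,dy>0\quad\hbox{for }\xi\in\R,$$
with the value $\frac12\int\mu(y)y^2dy$ at $\xi=0$. The function
$$n(\xi):=(1-\mathrm i\xi)\widehat\Gamma_2(\xi)=s+\widehat\Gamma_2(\xi)-\widehat\Gamma_1(\xi)$$
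is holomorphic in a strip around $\R$, tends to $s$ at infinity there, and has no real zero. So it is bounded away from $0$ in a thinner strip. In that strip, $1/n-1/s=(\widehat\Gamma_1-\widehat\Gamma_2)/(sn)$ is uniformly square integrable on horizontal lines. By the Paley-Wiener theorem, it is the Fourier transform of a real kernel $\Gamma_3$ with $\int|\Gamma_3(t)|e^{\gamma_0|t|}dt<+\infty$ for some $\gamma_0>0$. Since $\mathrm i\xi\widehat\Gamma_2\cdot(1-\mathrm i\xi)/n=\mathrm i\xi$, for every $F\in C^1(\R)$ with $F$ and $F'$ bounded we have
\be\label{inv}
\cT\omega_0=-F',\quad\hbox{where }\ \omega_0:=-s^{-1}(F-F')-\Gamma_3*(F-F').
\ee

\medskip
\noindent{\it Step 2: the linear part of $q$.} Fix $\gamma\in(0,\min\{\ld,\gamma_0\})$ so small that \eqref{rho} holds, that $I_i(\ld+\gamma)$ and $I_i(\pm\gamma)$ are finite for all $i$, and that $\int\mu(y)e^{3\gamma|y|}dy<+\infty$. Put
$$U:=\zeta_1-u_p,\quad W:=\zeta_3-w_p,\quad Q:=U^2+W^2,\quad\ep:=1-\alpha\ge0,\quad Z:=\rho*(Q+\ep^2).$$
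The function $Z$ is positive and bounded, $Z(+\infty)=0$, and
\be\label{Z}
Z(z+y)\le e^{\gamma|y|}Z(z);\quad\hbox{in particular }\ e^{-\gamma z}\le CZ(z)\ \hbox{ for }z\ge0.
\ee
The equations give $U'^2+W'^2\le C(Q+J_1*Q+J_3*Q+\ep^2)$. Therefore
$$Q(z)\le C\int_z^{z+1}(Q+U'^2+W'^2)\le CZ(z).$$
We have $\bar f_1=aW-U$, $\bar f_3=-\ep-bU-W$ and $q=r_2(aW-hU)$, hence
$$q=A\bar f_1-B\bar f_3-B\ep,\qquad A:=\frac{r_2(h+ab)}{1+ab},\quad B:=\frac{r_2a(1-h)}{1+ab}>0.$$
The equations also give, uniformly in $\R$,
$$\bar f_1=-\frac{\cD_1[U]}{r_1u_p}+O(Q),\qquad\bar f_3=-\frac{\cD_3[W]}{r_3w_p}+O(Q+\ep^2).$$
Define
$$F_0:=-\frac A{r_1u_p}\cA_1[U]+\frac B{r_3w_p}\cA_3[W]+(\mathbf 1_{(0,+\infty)}-P)*q.$$
The last kernel is bounded in absolute value by $\rho/\gamma$, and the last term has derivative $q-\rho*q$. Using \eqref{rho}, \eqref{avg}, $Q\le CZ$ and $\rho*\sqrt Q\le\sqrt Z$, we find $C_0$ such that
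\be\label{F0}
q\le F_0'-B\,\rho*\ep+C_0Z\quad\hbox{and}\quad|F_0|+|F_0'|\le C_0\sqrt Z\quad\hbox{in }\R.
\ee

\medskip
\noindent{\it Step 3: the quadratic part.} Let $\Phi$ be the function \eqref{defPhi} associated with $\zeta$ and $E_2$. By \eqref{avg} and \eqref{lyap}, $\Phi'\ge\frac\kappa2\rho*Q-C\rho*\ep^2$. Moreover, $H(\zeta_i,e_i)\le CQ$ in $[0,+\infty)$, while $H(\zeta_i(x),e_i)\le C(1+|x|)$ for $x<0$. By \eqref{rho} and \eqref{Z}, $|\Phi|+|\Phi'|\le CZ$ in $[0,+\infty)$.

Let $m>0$. Since $\ep\ge0$ and $\ep(+\infty)=0$, any fixed multiple of $\ep^2$ is at most $B\ep$ near $+\infty$. Hence there is $m'>0$ such that
$$\frac{2m}\kappa\Phi'+m'\gamma e^{-\gamma z}\ge mZ-B\,\rho*\ep\quad\hbox{in }[0,+\infty).$$
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ in $(-\infty,0]$ and to $1$ in $[1,+\infty)$. Set
$$F:=F_0+\chi_0\Big(\frac{2m}\kappa\Phi-m'e^{-\gamma z}\Big).$$
Then \eqref{F0} gives
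\be\label{F}
q\le F'-(m-C_0)Z\ \hbox{ in }[1,+\infty),\qquad|F|+|F'|\le C_0\sqrt Z+C_mZ\ \hbox{ in }\R.
\ee

\medskip
\noindent{\it Step 4: conclusion.} Let $\omega_0$ be given by \eqref{inv}. By \eqref{Z} and \eqref{F}, $|\omega_0|\le C_1\sqrt Z+C_m'Z$, where $C_1$ does not depend on $m$. For $R$ large, $\omega:=\chi_0(\cdot-R)\,\omega_0$ thus satisfies $|\omega|\le\min\{\gamma,2C_1\sqrt Z\}$ in $\R$. Consequently
$$|\Omega(z,y)|\le\gamma|y|\quad\hbox{and}\quad\Omega(z,y)^2\le4C_1^2y^2e^{\gamma|y|}Z(z).$$
As $e^\Omega-1-\Omega\le\Omega^2e^{|\Omega|}$, the integral in \eqref{ric} is at most $C_2Z(z)$, with $C_2$ independent of $m$. For $z>R+1$,
$$|\cT\omega(z)-\cT\omega_0(z)|\le\|\omega_0\|_\infty\int_{-\infty}^{R+1-z}\mu(y)|y|\,dy=O(e^{-2\gamma z})=o(Z(z)).$$
By \eqref{inv} and \eqref{F}, the left-hand side of \eqref{ric} is at most $(C_0+C_2-m+o(1))Z(z)$ as $z\to+\infty$. The choice $m=C_0+C_2+1$ completes the proof of Lemma~\ref{la:wt}.

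\section{Proof of Theorem~\ref{th:no}}

The idea is that, when $u$ disperses fast, $v$ and $w$ are locally in equilibrium with it. Then $u$ obeys a scalar inequality which prevents it from rising to $u_p$.

Throughout this section $2b(a-1)<1$. Let
$$V(x):=\frac{a-1-(h+ab)x}{1+ab},\quad\hbox{so that }\ V(u^*)=v^*,\quad(1+ab)V(u_p)=\beta_2,$$
and note that $u^*<u_p$. By Lemma~\ref{la:nec}, we may assume that $s_2^{**}\le s<\sigma_2((1+ab)v^*)$. Define $x_s\in(u^*,u_p]$ by $\sigma_2((1+ab)V(x_s))=s$. For $x\in[0,a-1]$, set
$$G_0(x):=(h-1)x+(1-k)V(x),\qquad G(x):=\begin{cases}G_0(x),&x<x_s,\\(1+ab)(u_p-x),&x\ge x_s.\end{cases}$$
The function $G_0$ is decreasing and vanishes at $u^*$. It also equals $(1+ab)(u_p-x)-(k+ab)V(x)$, so $G$ is upper semicontinuous. Moreover $G(x)\ge-1-x$.

Consider $E_2$-waves $\phi^n$ with speed $s$, associated with a sequence $(d_1^n,J_1^n)$, and write $\cD_1^n$ for the corresponding operators. We say that the sequence is \emph{flat} if, for every $\ell>0$,
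$$\sup_{|y-z|\le\ell}|\phi_1^n(y)-\phi_1^n(z)|\to0\quad\hbox{as }n\to+\infty.$$

\begin{lemma}\label{la:flat}
Let $(\phi^n)$ be flat, and let $g$ be continuous with $g(x)>xG(x)$ in $[0,a-1]$. There is $\ell>0$ such that, for all large $n$, the function $u_n(z):=\ell^{-1}\int_z^{z+\ell}\phi_1^n$ satisfies
\be\label{red}
\cD_1^n[u_n]+r_1g(u_n)\ge0\quad\hbox{in }\R.
\ee
\end{lemma}

\begin{proof}
We first bound the prey from below. Let $c_0:=\frac12-b(a-1)>0$, and choose $R_0$ with $\alpha\ge1-c_0$ in $[R_0,+\infty)$, so that $f_3\ge c_0-\phi_3^n$ there. Take $\gamma>0$ with $\Delta_3(\gamma)<0$. Then
\be\label{wlow}
\phi_3^n(z)\ge\underline w(z):=c_0(1-e^{-\gamma(z-R_0)})\quad\hbox{in }\R.
\ee
Otherwise, since $w_p>c_0$, the function $\phi_3^n-\underline w$ would have a negative minimum at a point of $(R_0,+\infty)$. At this point $\cD_3[\phi_3^n]\ge\cD_3[\underline w]>0$ and $f_3>0$, contradicting the equation.

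Next we claim that, along any subsequence,
\be\label{claim}
|z_n|\to+\infty\ \hbox{ and }\ \phi_1^n(z_n)\to x\quad\Longrightarrow\quad\limsup f_1(\phi^n(z_n))\le G(x).
\ee
The Lipschitz bounds for $\phi_2^n,\phi_3^n$ do not involve $d_1^n,J_1^n$. So we may assume that $z_n\to\pm\infty$ and that $\phi^n(z_n+\cdot)\to(x,v,w)$ locally uniformly. The pair $(v,w)$ solves the last two equations of \eqref{TW} with $\phi_1\equiv x$ and $\alpha\equiv\alpha(\pm\infty)$. We consider $\sup w$ as in Lemma~\ref{la:box}. If $z_n\to-\infty$, this gives $w\equiv0$, and \eqref{claim} holds since $G(x)\ge-1-x$. If $z_n\to+\infty$, it gives $w\le1-bx$, which proves \eqref{claim} for $x\ge x_s$.

Suppose now that $z_n\to+\infty$ and $x<x_s$. Then $w\ge c_0$ by \eqref{wlow}. We show that $\inf v>0$. If $v(t_l)\to0$, then by Lemma~\ref{la:har} a subsequence of $(v,w)(t_l+\cdot)$ converges locally uniformly to $(0,w_\infty)$. Here $w_\infty\ge c_0$ solves $\cD_3[w_\infty]+r_3w_\infty(1-bx-w_\infty)=0$. Considering its supremum and its infimum, we get $w_\infty\equiv1-bx$. Since $x<x_s$, we can choose
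$$0<\beta<(1+ab)V(x)=f_2(x,0,1-bx)\quad\hbox{with }\sigma_2(\beta)>s.$$
Taking $l$ and then $n$ large, we obtain arbitrarily long intervals in which $f_2(\phi^n)\ge\beta$. This contradicts Lemma~\ref{la:lin}(b) applied to $\phi_2^n>0$.

The constants $\bar v:=V(x)$ and $\bar w:=1-bx-b\bar v$ are positive, and they solve the same system as $(v,w)$. By \eqref{diss}, \eqref{ent} and \eqref{avg}, the bounded function $\Phi:=p_2\cA_2[H(v,\bar v)]+p_3\cA_3[H(w,\bar w)]$ satisfies $\Phi'\ge\kappa\,\rho*Q$, where $Q:=(v-\bar v)^2+(w-\bar w)^2$. Thus $Q$ is integrable and Lipschitz, so $Q(\pm\infty)=0$ and $\Phi(\pm\infty)=0$. As $\Phi$ is nondecreasing, $\Phi\equiv0$. Hence $(v,w)\equiv(\bar v,\bar w)$, and $f_1(\phi^n(z_n))\to G_0(x)$. This proves \eqref{claim}.

Let $2\eta:=\min_{[0,a-1]}[g(x)-xG(x)]>0$. By \eqref{claim}, there is $R$ such that $\phi_1^nf_1(\phi^n)\le g(\phi_1^n)-\eta$ for $|z|\ge R$ and $n$ large. Averaging over $[z,z+\ell]$ and using flatness, we find
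$$-r_1^{-1}\cD_1^n[u_n](z)=\frac1\ell\int_z^{z+\ell}\phi_1^nf_1(\phi^n)\le g(u_n(z))-\eta+\frac{CR}\ell+o(1)$$
as $n\to+\infty$, uniformly in $z$. It suffices to take $\ell>2CR/\eta$.
\end{proof}

Note that $u_n(-\infty)=0$, $u_n(+\infty)=u_p$ and $u_n\le a-1$. To check flatness, we write the first equation of \eqref{TW} as
$$\phi_1^n(z)=\int_0^{+\infty}e^{-t}\Big[J_1^n*\phi_1^n+\frac{r_1}{d_1^n}\phi_1^nf_1(\phi^n)\Big]\Big(z+\frac{st}{d_1^n}\Big)dt.$$
If $d_1^n\to+\infty$ and the functions $J_1^n*\phi_1^n$ are uniformly equicontinuous, it follows that
\be\label{harm}
\|\phi_1^n-J_1^n*\phi_1^n\|_\infty\to0.
\ee

\begin{proof}[Proof of Theorem~\ref{th:no}{\rm(i)}]
Let $D:=\frac12\int J_1(y)y^2dy$, and fix $x_0\in(u^*,u_p)$. Let $\Pi(x):=\tau(x-x_0)(a-x)^l$, where the integer $l$ is so large that the maximum point $x_1$ of $\Pi$ in $[x_0,a]$ is less than $u_p$. Choose $\tau>0$ so small that $D\Pi\Pi'(x)+r_1xG_0(x)<0$ in $[x_0,a-1]$. We have $\Pi\Pi'\le-c$ in $[(x_1+u_p)/2,a-1]$. On the other hand, $G\le(1+ab)(u_p-x_s)$ in $[x_s,a-1]$, and $x_s\to u_p$ as $s\downarrow s_2^{**}$. Hence there is $\bar s>s_2^{**}$ such that, for $s\in[s_2^{**},\bar s)$,
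$$D\Pi\Pi'(x)+r_1xG(x)<0\quad\hbox{in }[x_0,a-1].$$
Fix such an $s$. We can choose $g$ as in Lemma~\ref{la:flat} with $D\Pi\Pi'+r_1g\le-c$ in $[x_0,a-1]$.

Suppose that $E_2$-waves exist for $J_1^n=J_1$ and a sequence $d_1^n\to+\infty$. Since $J_1\in L^1(\R)$, \eqref{harm} holds. So any sequence of translates of $\phi_1^n$ has a subsequence converging locally uniformly to a bounded continuous solution of $u=J_1*u$. Such a function is constant, by the Choquet-Deny theorem \cite{CD}. Thus $(\phi^n)$ is flat, and \eqref{red} holds.

Let $Y$ solve $Y'=\Pi(Y)$ with $Y(-\infty)=x_0$ and $Y(+\infty)=a$, and put $Y_X(z):=Y((z-X)/\sqrt{d_1^n})$. Since $Y'$ and $Y'''$ are bounded, (J2) and Taylor's formula give
$$\cD_1^n[Y_X]=D\,\Pi(Y_X)\Pi'(Y_X)+O\big((d_1^n)^{-1/2}\big),$$
uniformly in $X$ and $z$. The difference $Y_X-u_n$ has positive limits at $\pm\infty$. It is positive everywhere for $X$ very negative, and negative somewhere for $X$ large, because $u_p>x_0$. Hence, for some $X$, we have $u_n\le Y_X$ with equality at a point. The common value belongs to $[x_0,a-1]$, and at this point \eqref{red} yields
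$$0\le\cD_1^n[Y_X]+r_1g(Y_X)\le-c+O\big((d_1^n)^{-1/2}\big).$$
This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:no}{\rm(ii)}]
Fix $x_0\in(u^*,x_s)$. Since $G(x_0)<0$, we can choose $g$ as in Lemma~\ref{la:flat} with $g(x_0)<0$. Let $J$ be a smooth probability density supported in $[1,2]$. For $n\ge2$, set
$$d_1^n:=n,\qquad J_1^n(y):=\frac{1-n^{-2}}n\,J\Big(\frac yn\Big)+\frac{n^{-2}}{l_n}\,J\Big(\!-\frac y{l_n}\Big),\qquad l_n:=n(n^2-1).$$
These kernels satisfy (J1)-(J3). Suppose that an $E_2$-wave exists for each $n$. Since $\|(J_1^n)'\|_{L^1}\to0$, \eqref{harm} holds and $(\phi^n)$ is flat. So \eqref{red} holds for large $n$.

The supremum over $z$ of $u_n(z)-e^{(z-X)/n}$ is continuous in $X$. It tends to $0$ as $X\to-\infty$, and to $\sup u_n>x_0$ as $X\to+\infty$. Choose $X$ so that it equals $x_0$. It is then attained at some point $z_n$. With $t_n:=e^{(z_n-X)/n}\le a-1$, we have
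$$u_n(z_n)=x_0+t_n,\qquad u_n'(z_n)=\frac{t_n}n,\qquad J_1^n*u_n(z_n)\le x_0+\frac{t_n}e+\frac{a-1}{n^2}.$$
Inserting this into \eqref{red}, we obtain
$$n(1-e^{-1})t_n\le\frac{st_n+a-1}n+r_1g(x_0+t_n).$$
Hence $t_n\to0$, and then $g(x_0)\ge0$. This contradiction completes the proof.
\end{proof}

\end{document}
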